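# The Noisy Energy Harvesting Channel with a Battery of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a transmitter that stores randomly arriving energy in a finite battery and signals over a noisy memoryless channel to a receiver that does not see the arrivals. For binary inputs, we determine the capacity lost to the finite battery up to absolute constant factors. If energy units arrive with probability $q\le 1/3$, the battery holds $B$ units, and the two output distributions are at Hellinger distance $h$, the loss has order $q\min\{h^2/B,\,1/B^2\}$. This holds for every channel, and for every $B$ above an iterated-logarithm threshold that is at most 8 when $q\ge 2^{-65536}$. Feedback and noncausal knowledge of the arrivals do not change the order, whereas knowledge of the arrivals at the receiver reduces the loss to $O(qh^2/B^2)$. We also show that a unit-sized battery retains at least a quarter of the infinite-battery capacity on every binary-input channel, and that no guarantee above 0.2985 is possible. We extend the results to arbitrary memoryless channels, costs and i.i.d. arrivals. A battery that can pay for any one symbol always retains an absolute constant fraction of the capacity–cost function. A battery $B$ times larger than the costs and arrivals retains a fraction $1-O(1/B)$, and this order is the best possible.

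## I. Introduction

An energy harvesting transmitter pays for each symbol from a battery that is refilled at random. The battery level is a channel state with memory. It depends on past inputs, and only the encoder sees it. With unlimited storage these features have no effect on capacity, which equals the capacity under an average cost constraint [2], [3]. The basic question is how much is lost when storage is finite.

Reference [1] introduces the binary energy harvesting channel (BEHC). For a noiseless link and a unit-sized battery, it expresses the capacity through a timing channel and bounds it within 0.03 bits. Reference [4] computes that capacity to any precision. Both rely on the fact that a received 1 tells the decoder that the battery has been emptied, which fails with noise or with a larger battery. For general discrete channels, [5] gives multi-letter bounds. Numerical examples in [1] and [5] suggest that even the smallest battery achieves much of the infinite-battery capacity. For the Gaussian channel, [6] and [7] find the capacity within a constant number of bits, and [8] gives additive and multiplicative guarantees for power control. These works adapt the signal amplitude to the battery level, an option that a general channel does not offer. In buffer control problems with a smooth concave reward, the loss is known to decay as the inverse square of the buffer size, in some cases up to logarithmic factors [9], [10]. Such problems contain no decoder, and so do not account for its uncertainty about the state.

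This uncertainty is the main difficulty. To keep the battery from filling up or running out, the encoder must adjust about $B$ symbols for every $B^2$ units that it harvests. These adjustments depend on the arrivals rather than on the message, and whatever the outputs reveal about them is subtracted from the rate. This is the state leakage of [1]. The adjustments can be treated as noise, at a price of order $h^2$ each. They can instead be made decodable, at a price of order one nat for all $B$ of them. We prove that the better of these two options is optimal up to a constant.

Our main result, Theorem 5, is that the capacity $C_B$ of the noisy BEHC satisfies
$$
C_\infty-C_B\;\asymp\; q\,\min\Big\{\frac{h^2}{B},\ \frac1{B^2}\Big\} \tag{1}
$$
for $q\le1/3$ and $B\ge 2k(q)$, where $k(q)$ is an iterated logarithm of $1/q$. The constants do not depend on the channel, on $q$ or on $B$. Thus the inverse-square behavior of buffer control sets in only when $B$ reaches $1/h^2$. We first treat the unit-sized battery, where the worst-case ratio $C_1/C_\infty$ over all binary-input channels lies between $1/4$ and $0.2985$. We then develop the converse and the encoding scheme for (1). Finally, we extend the guarantees to all memoryless channels. We do not obtain the exact capacity, and the constants in (1) are far from optimized.

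## II. Channel Model

The channel is discrete and memoryless, and input $x$ produces the output distribution $W_x$. Sending $x$ costs $c(x)\le c_{\max}\le B$, and there is a symbol $0$ with $c(0)=0$. The arrivals $E_i\ge0$ are i.i.d. We use the *transmit first* convention of [1]:
$$
c(X_i)\le S_i,\qquad S_{i+1}=\min\{S_i-c(X_i)+E_i,\ B\},\qquad S_1=0. \tag{2}
$$
Replacing $E_i$ by $\min\{E_i,B\}$ does not change (2). We therefore take $E_i\le B$, and write $\mu=\mathbb E[E_i]>0$.

The capacity is $C_B$ when $X_i$ depends on the message and $E^{i-1}$, and the decoder sees only $Y^n$. It is $C_B^{R}$ when the decoder also sees $E^n$. It is $C_B^{+}$ when the encoder instead sees $E^n$ and $Y^{i-1}$. With any combination of this side information, the usual converse bounds the capacity by
$$
C(\mu)=\max_{\mathbb E[c(X)]\le\mu} I(X;Y),
$$
which is the infinite-battery capacity $C_\infty$ [2], [3].

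Logarithms are natural. We write $H_2$ for binary entropy and $D_2$ for binary divergence. The function $\omega(p)=p\log(e/p)$ is increasing and concave on $[0,1]$, and $H_2\le\omega$. The Hellinger distance is given by
$$
h^2(P,Q)=1-\sum_y\sqrt{P(y)Q(y)}=\tfrac12\big\|\sqrt P-\sqrt Q\big\|^2,
$$
and $D(P\|Q)\ge2h^2(P,Q)$. All constants $\kappa,K$, and those in $O(\cdot)$, are absolute and positive.

The *noisy BEHC* has inputs $\{0,1\}$, cost $c(x)=x$, Bernoulli($q$) arrivals and an integer $B$. For this channel, let $h=h(W_0,W_1)>0$ and $W_a=(1-a)W_0+aW_1$. Let $f(a)=I(X;Y)$ for $X\sim$ Bernoulli($a$). The maximizer $a^*$ of $f$ lies in $[1/e,1-1/e]$ for every binary-input channel [11]. Hence $C_\infty=f(q)$ when $q\le1/3$.

**Lemma 1.** *Let $0<q<1$ and $\lambda=f'(q)$. For all $a\in[0,1]$,*
$$
f(a)\le4h^2H_2(a), \tag{3}
$$
$$
f(q)+\lambda(a-q)-f(a)=D(W_a\|W_q)\le4h^2D_2(a\|q). \tag{4}
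$$
*If $q\le1/3$, then $\lambda\ge h^2/15$.*

*Proof:* Differentiating twice gives
$$
\phi(s):=-f''(s)=\sum_y\frac{(W_1(y)-W_0(y))^2}{W_s(y)}.
$$
Pointwise, $s(1-s)(W_0+W_1)\le W_s\le W_0+W_1$, and $(\sqrt{W_0}+\sqrt{W_1})^2$ lies between $W_0+W_1$ and twice that sum. Therefore
$$
2h^2\le\phi(s)\le \frac{4h^2}{s(1-s)}.
$$
It follows that $4h^2H_2-f$ is concave. It vanishes at $0$ and $1$, which proves (3). The equality in (4) follows from
$$
f(a)=(1-a)D(W_0\|W_q)+aD(W_1\|W_q)-D(W_a\|W_q),
$$
since the last term and its derivative vanish at $a=q$. The inequality in (4) says that $4h^2H_2-f$ lies below its tangent at $q$. Finally, $f'(1/e)\ge0$ gives $\lambda\ge2h^2(1/e-1/3)\ge h^2/15$. ∎

## III. Achievable Rates with Shannon Strategies

All of our codes use Shannon strategies [12]: the codeword is a sequence of instructions $U_i$, which the encoder turns into inputs using the state. The next lemma is a standard reduction, similar to those in [5] and [7].

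**Lemma 2.** *Let $U_1,U_2,\dots$ be independent of the arrivals. Let $X_i$ be a function of $(U^i,E^{i-1})$ that is feasible for a battery started at some fixed level $s$. Then*
$$
C_B\ge\liminf_n\tfrac1nI(U^n;Y^n),\qquad C_B^R\ge\liminf_n\tfrac1nI(U^n;Y^n|E^n).
$$

*Proof:* Precede each block of $n$ slots with $n_0$ silent slots. If these harvest at least $s$, run the strategy on a simulated battery started at $s$. The simulated level never exceeds the true level, because (2) is monotone. Otherwise, stay silent for the block, and let $\epsilon$ be the probability of this event.

Distinct blocks use distinct arrivals, so they form a memoryless channel. Its mutual information is at least $(1-\epsilon)I(U^n;Y^n)-\log2$, and the same holds conditionally on the arrivals. Let $n\to\infty$ and then $n_0\to\infty$. ∎

We first apply the simplest strategy of [1] to an arbitrary noisy link.

**Theorem 1.** *For every noisy BEHC and every $q$, we have $C_1\ge C_\infty/4$.*

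*Proof:* Let $a=\min\{q,a^*\}$ and $\theta=1-a\ge1/e$, so that $C_\infty=f(a)$. Draw the $U_i$ i.i.d. Bernoulli($a$) and send $X_i=U_iS_i$.

Each slot with $U_i=1$ empties the battery before the next arrival. If the last such slot was $G$ slots ago, then $S_i=1$ with conditional probability $p'=1-(1-q)^G$, which is at least $p=1-\theta^G$. Given $U^{i-1}$, the mutual information between $U_i$ and $Y_i$ is $f(ap')-af(p')$. Integrating by parts,
$$
f(ap)-af(p)=\int_0^1\Gamma_p(s)\phi(s)\,ds,\qquad \Gamma_p(s)=\min\{(1-a)s,\ a(p-s)^+\}, \tag{5}
$$
which increases with $p$. Since $I(U^n;Y^n)\ge\sum_iI(U_i;Y_i|U^{i-1})$, Lemma 2 gives
$$
C_1\ge\mathbb E[f(ap)-af(p)],\qquad \Pr[G=g]=a\theta^{g-1}.
$$

The functions $\Gamma_p(s)/\Gamma_1(s)$ and $(1-s)\phi(s)$ are both nonincreasing on $(0,1)$. Apply Chebyshev's integral inequality to them, with the weight $\Gamma_1(s)/(1-s)$. By (5),
$$
\frac{f(ap)-af(p)}{f(a)}\ge\frac{\zeta(ap)-a\zeta(p)}{\zeta(a)},\qquad \zeta(s)=-(1-s)\log(1-s),
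$$
because $-\zeta''(s)=1/(1-s)$. This removes the dependence on the channel.

Now $\zeta''\le-1$ gives $\zeta(ap)\ge p\zeta(a)+a^2p(1-p)/2$, and also $\zeta(a)\le a$. Summing geometric series,
$$
\mathbb E[p]=\frac1{1+\theta},\qquad a\,\mathbb E[\zeta(p)]=\frac{\zeta(a)}{(1+\theta)^2},\qquad \mathbb E[p(1-p)]=\frac{\theta}{(1+\theta)(1+\theta+\theta^2)}.
$$
Therefore
$$
\frac{C_1}{f(a)}\ge\frac14-\frac{a^2}{4(1+\theta)^2}+\frac{a\theta}{2(1+\theta)(1+\theta+\theta^2)}.
$$
The last term is at least the one subtracted before it whenever $2\theta(1+\theta)\ge1-\theta^3$. This holds for $\theta\ge1/e$, where the left side exceeds 1. ∎

## IV. Upper Bounds on the Capacity of the Noisy BEHC

In this section, $M$ denotes the message together with any private randomness of the encoder. By Fano's inequality, it suffices to bound $I(M;Y^n)/n$.

### A. Unit-Sized Battery Upper Bound

We first show that the constant in Theorem 1 is close to the best possible.

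**Theorem 2.** *If $D(W_1\|W_0)<\infty$, then*
$$
C_1\le \bar R:=\sup_{j\ge1}\ \frac1j\,D\big(W_{1-(1-q)^j}\,\big\|\,W_0\big). \tag{6}
$$
*Consequently, there are noisy BEHCs with $C_1<0.2985\,C_\infty$.*

*Proof:* Let $F(p)=D(W_p\|W_0)$. Let $p_i\le\pi_i$ be the conditional probabilities of $X_i=1$ and of $S_i=1$, given $(M,Y^{i-1})$. Then $I(M;Y^n)\le\sum_i\mathbb E[F(p_i)]$. Define the bounded convex function
$$
V(\pi)=\sup_{j\ge0}\Big[F\big(1-(1-q)^j(1-\pi)\big)-(j+1)\bar R\Big].
$$
It satisfies $V(q)\le0$, $F(\pi)\le V(\pi)+\bar R$, and $V(q+(1-q)\pi)\le V(\pi)+\bar R$.

By Jensen's inequality, revealing $X_i$ can only increase the expected value of $V(\pi_{i+1})$. Thus
$$
F(p_i)+\mathbb E[V(\pi_{i+1})|M,Y^{i-1}]\le F(p_i)+p_iV(q)+(1-p_i)V\Big(1-\frac{(1-q)(1-\pi_i)}{1-p_i}\Big).
$$
The right side is convex in $p_i\in[0,\pi_i]$, and it is at most $V(\pi_i)+\bar R$ at both endpoints. Summing over $i$ proves (6).

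Now take binary outputs with $W_0(1)=\delta$ and $W_1(1)=0$. Then
$$
F(p)\le\delta\,[p+(1-p)\log(1-p)]+\frac{\delta^2p^2}{1-\delta}.
$$
As $q\to0$, we have $C_\infty/q\to D(W_1\|W_0)\ge\delta$. Substituting $p=1-e^{-\tau}$ in (6) gives
$$
\limsup_{q\to0}\frac{C_1}{C_\infty}\le\max_{\tau>0}\frac{1-(1+\tau)e^{-\tau}}{\tau}+\frac{\delta}{1-\delta}.
$$
The maximum is $0.29842\ldots$, and $\delta$ can be arbitrarily small. ∎

### B. State Leakage Upper Bound

We next bound the leakage from below for every battery size. The decomposition (7) extends the one in [1]. The comparison of mutual information with pairwise Hellinger distances in (9) is a simple form of the method of Haussler and Opper [13].

**Theorem 3.** *For every noisy BEHC with $q\le1/3$ and $B\ge1$,*
$$
C_B^{+}\le f(q)-\kappa\,q\min\{h^2/B,\ 1/B^2\}.
$$

*Proof:* Let $L=I(E^n;Y^n|M)$, and let $\Omega$ be the energy lost to overflow. By (4), $D(W_x\|W_q)=f(q)+\lambda(x-q)$ for $x\in\{0,1\}$. Since $\sum_iX_i\le\sum_iE_i-\Omega$,
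$$
I(M;Y^n)=I(M,E^n;Y^n)-L\le nf(q)-\lambda\mathbb E[\Omega]-L. \tag{7}
$$

Divide time into windows of length $m=\lceil400B^2/(q(1-q))\rceil\le601B^2/q$. In window $j$, let $N_j$ be the number of arrivals, $\Omega_j$ the overflow and $Y_{(j)}$ the outputs. Let $G_j$ consist of $M$ and all earlier outputs. Define
$$
\ell_j=I(E^n;Y_{(j)}|G_j),\qquad \beta_j=I(N_j;G_j).
$$
The chain rule gives $\sum_j\ell_j\le L$. The $N_j$ are independent of each other and of $M$, so $\sum_j\beta_j\le\sum_jI(N_j;Y^n|M)\le L$. We claim that
$$
\ell_j+\beta_j+\lambda\mathbb E[\Omega_j]\ge\min\{1,h^2B\}/2400. \tag{8}
$$
Summing (8) over the $\lfloor n/m\rfloor$ windows and substituting in (7) proves the theorem.

Since $\lambda\ge h^2/15$, (8) is immediate unless $\beta_j\le0.02$ and $\mathbb E[\Omega_j]\le B/160$. Assume both. Fix $G_j=g$, and let $P_e$ be the law of $Y_{(j)}$ when $E^n=e$. Call $e$ *low* if $N_j\le mq-2B$. Call $e$ *high* if $N_j\ge mq+2B$ and $P_e(\Omega_j>B)\le1/16$.

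Take $e$ high and $e'$ low. Consider an output string $y$ for which the overflow under $e$ is at most $B$. Along $y$, the encoder sends at least $mq$ ones under $e$, and at most $mq-B$ ones under $e'$. The two input strings $x,x'$ therefore differ in at least $B$ positions.

Let $\rho_i$ be the sum of $\sqrt{P_eP_{e'}}$ over output prefixes of length $i$, and let $\rho=\rho_m$. Then
$$
\rho_{i-1}-\rho_i=h^2\sum_{y^{i-1}}\sqrt{P_e(y^{i-1})P_{e'}(y^{i-1})}\;\mathbf 1\{x_i\ne x_i'\}.
$$
By Cauchy–Schwarz, each square root is at least the sum of $\sqrt{P_eP_{e'}}$ over the completions of its prefix. Also by Cauchy–Schwarz, the strings with overflow above $B$ contribute at most $1/4$ to $\rho$. Summing over $i$ yields $1-\rho\ge h^2B(\rho-1/4)$. Separating the cases $\rho\le1/2$ and $\rho>1/2$, we obtain
$$
h^2(P_e,P_{e'})=1-\rho\ge\tfrac14\min\{1,h^2B\}.
$$

Now draw $e,e'$ independently from the conditional law of $E^n$ given $g$, and let $\bar P=\mathbb E[P_e]$. Then
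$$
I(E^n;Y_{(j)}|G_j=g)\ge\mathbb E\big\|\sqrt{P_e}-\sqrt{\bar P}\big\|^2\ge\mathbb E[h^2(P_e,P_{e'})]\ge\tfrac12\pi_H\pi_L\min\{1,h^2B\}. \tag{9}
$$
Here $\pi_H,\pi_L$ are the conditional probabilities of high and low. The middle inequality holds because the mean of a random vector minimizes its mean squared distance to a point.

The standard deviation of $N_j$ is at least $20B$. By the Berry–Esseen theorem, each of the events $N_j\ge mq+2B$ and $N_j\le mq-2B$ has probability at least $0.4$. Let $\tau(g)$ be the total variation distance between the conditional and unconditional laws of $N_j$. By Markov's inequality,
$$
\min\{\pi_H,\pi_L\}\ge0.4-\tau(g)-16\,\mathbb E[\Omega_j|g]/B.
$$
Pinsker's inequality gives $\mathbb E[\tau(G_j)]\le0.1$, and the last term has mean at most $0.1$. Jensen's inequality then gives $\mathbb E[\pi_H\pi_L]\ge0.04$. Averaging (9), we find $\ell_j\ge0.02\min\{1,h^2B\}$, which proves (8). ∎

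## V. Achievable Rates for the Noisy BEHC

We now construct one scheme that matches both branches of Theorem 3. Throughout, $q\le1/3$. Set $t_1=4$ and $t_{l+1}=2^{t_l}$, and let $k=k(q)$ be the least $l$ with $qt_l\ge1$. In particular, $k\le4$ for $q\ge2^{-65536}$. Assume $B\ge2k$, and put $b=B-k\ge B/2$.

### A. Sample-and-Hold Encoding

The $U_i$ are i.i.d. uniform on $(0,1]$, and the encoder sends $X_i=\mathbf 1\{U_i\le A_i\}$. The density $A_i$ is chosen from the past. It must steer the battery while staying close to $q$ and having little entropy. To achieve this, the encoder samples coarse features of the battery rarely, and samples more often the events that are unlikely to occur.

Start the battery at $s=\lfloor b/2\rfloor$, and let $Z_i=S_i-s$. Define
$$
g_j=2^{-j-2}b,\qquad d_j=\sum_{l<j}g_l,\qquad u_j=\frac{30j}{g_j},\qquad T_j=\Big\lceil\frac{g_j}{16qu_j}\Big\rceil.
$$
Let $J$ be the largest $j$ with $u_j\le1/2$, with $J=0$ if $b<480$. For each $j\le J$, once every $T_j$ slots starting from slot 1, the encoder records
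$$
\sigma_j=\operatorname{sign}(Z_i)\,\mathbf 1\{|Z_i|>d_j\}
$$
and holds it until the next sample. Let $\gamma_i=\sigma_ju_j$ for the largest $j$ with $\sigma_j\ne0$, and let $\gamma_i=0$ if there is none. The nominal density and input are
$$
\hat A_i=q(1+\gamma_i),\qquad \hat X_i=\mathbf 1\{U_i\le\hat A_i\}.
$$
The actual density is
$$
A_i=\begin{cases}0,&S_i=0,\\ \hat A_i,&1\le S_i\le b,\\ a_l:=\min\{qt_l,1\},&S_i=b+l,\quad 1\le l\le k.\end{cases}
$$
Since $a_k=1$, a full battery always transmits, and no energy overflows.

### B. Fluctuations of the Battery

**Lemma 3.** *For every $i$ and every $j\le J$, we have $\Pr[|Z_i|>d_{j+1}]\le8e^{-3j}$. Moreover,*
$$
\Pr[S_i=0\text{ or }S_i\ge b]\le p_0:=\min\{1,12e^{-b/200}\}.
$$

*Proof:* If $b<480$, then $J=0$ and $p_0=1$, so there is nothing to prove. Otherwise, fix $j\le J$. An *excursion* is a maximal run of slots with $Z_i>d_j$. Number its slots $r=0,1,\dots$, and set
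$$
\delta_r=2\max\{u_l:\ j\le l\le J,\ r<T_l-1\},
$$
with $\delta_r=0$ if the set is empty.

When $r\ge T_l-1$, the current $\sigma_l$ was recorded inside the excursion. It is then nonnegative, and it equals $1$ if $l=j$. Since $u_l$ increases with $l$, we obtain $\gamma_i\ge u_j-\delta_r$. Also,
$$
\delta_r\le1,\qquad q\sum_r\delta_r\le\sum_{l\ge j}2qu_l(T_l-1)\le g_j/4.
$$

Let $w_i=Z_i-d_j-1-q\sum_{r'<r}\delta_{r'}$ during an excursion, and let $w_i=0$ otherwise. At the start of an excursion, $w_i\le0$. During one, $X_i\ge\hat X_i$, so
$$
w_{i+1}^+\le(w_i+\xi_i)^+,\qquad \xi_i=E_i-\hat X_i-q\delta_r.
$$
We have $|\xi_i|\le4/3$. Given the past, $\xi_i$ has mean at most $-qu_j$ and second moment at most $4q$.

Put $\eta=u_j/5\le1/10$ and $\Psi(w)=e^{\eta w^+}-\eta w^+$. This function is nondecreasing and continuously differentiable, with $\Psi''(w)\le\eta^2e^{\eta w^+}$. Taylor's theorem gives
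$$
\begin{aligned}
\mathbb E[\Psi(w_{i+1})\mid\text{past}]&\le\Psi(w_i)-\eta qu_j\big(e^{\eta w_i^+}-1\big)+2\eta^2q\,e^{2/15}e^{\eta w_i^+}\\
&\le\Psi(w_i)-\tfrac12\eta qu_j\big(\Psi(w_i)-2\big).
\end{aligned}
$$
The final bound also holds outside excursions, where $\Psi(w_i)=\Psi(w_{i+1})=1$. By induction, $\mathbb E[\Psi(w_i)]\le2$ for all $i$. Since $\Psi(w)\ge e^{\eta w^+}/2$, it follows that $\Pr[w_i>x]\le4e^{-\eta x}$ for $x>0$.

The same argument applies to $-Z_i$. In that case $X_i\le\hat X_i$, and we use $\xi_i=\hat X_i-E_i-q\delta_r$. As $g_j\ge60$, we have $1+g_j/4\le g_j/2$, and hence
$$
\Pr[|Z_i|>d_j+g_j/2+x]\le8e^{-u_jx/5}.
$$
Taking $x=g_j/2$ proves the first claim. For the second, take $j=J$ and $x=b/5$. Here $u_J>1/8$ and $d_J+g_J/2+b/5<\lfloor b/2\rfloor$. ∎

Each sample of $\sigma_j$ is thus nonzero with probability at most $\epsilon_j=\min\{1,8e^{-3(j-1)}\}$. We have $u_j=120j2^j/b$ and $1/T_j\le7680\,qj4^j/b^2$. Since $e^{3/2}>4$,
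$$
\sum_j\epsilon_ju_j^2=O(B^{-2}),\qquad\sum_j\sqrt{\epsilon_j}\,u_j=O(B^{-1}),\qquad\sum_j\frac{\sqrt{\epsilon_j}}{T_j}=O(qB^{-2}). \tag{10}
$$

We next treat the top $k$ levels. Let $\bar\pi_l$ be the average of $\Pr[S_i=b+l]$ over $i\le n$. The battery cannot step down from $b+l$ more often than it steps up to that level. Therefore $\bar\pi_la_l(1-q)\le q\bar\pi_{l-1}$, and
$$
\bar\pi_l\le p_l,\qquad\text{where }p_l:=\frac{3q}{2a_l}\,p_{l-1}\le\frac{p_{l-1}}2 .
$$
For $2\le l\le k$, we have $p_{l-1}\log t_l=p_{l-1}t_{l-1}\log2=\frac32p_{l-2}\log2$. Thus $\sum_lp_{l-1}\log t_l\le4p_0$. Using $\log(e/p_l)\le\log(e/p_0)+\sum_{l'\le l}\log t_{l'}$, we obtain
$$
\sum_{l=1}^ka_l\,\omega(p_l)=\frac{3q}2\sum_{l=1}^kp_{l-1}\log\frac e{p_l}\le15\,q\,\omega(p_0)=O(qB^{-2}). \tag{11}
$$

### C. Order Optimality of Sample-and-Hold Encoding

**Theorem 4.** *For every noisy BEHC with $q\le1/3$ and $B\ge2k(q)$,*
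$$
C_B^R\ge f(q)-K\,\frac{qh^2}{B^2},\qquad C_B\ge f(q)-K\,q\min\Big\{\frac{h^2}B,\frac1{B^2}\Big\}.
$$

*Proof:* Given $(U^{i-1},E^n,Y^{i-1})$, the output $Y_i$ has law $W_{A_i}$. Conditioning reduces entropy, so
$$
I(U^n;Y^n|E^n)\ge\sum_i\mathbb E[f(A_i)].
$$
No energy overflows, so $|\sum_i(\mathbb E[A_i]-q)|\le B$. By (4), the loss per slot relative to $f(q)$ is asymptotically at most $4h^2$ times the time average of $\mathbb E[D_2(A_i\|q)]$.

We use three elementary bounds:
$$
D_2(\hat A_i\|q)\le\tfrac32q\gamma_i^2,\qquad D_2(0\|q)\le\tfrac32q,\qquad D_2(a_l\|q)\le a_l\log\frac{a_l}q\le a_l\log\frac e{p_l}.
$$
By Lemma 3, (10) and (11), the time average is $O(qB^{-2})$. Lemma 2 now gives the bound on $C_B^R$.

For $C_B$, the chain rule gives
$$
I(U^n;Y^n)\ge I(U^n;Y^n|E^n)-\Lambda,\qquad\Lambda=I(E^n;Y^n|U^n)=I(X^n;Y^n|U^n).
$$
Because the channel is memoryless, (3) yields two bounds on the leakage:
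$$
\Lambda\le4h^2\sum_iH(X_i|U_i),\qquad\Lambda\le H(\hat A^n)+4h^2\sum_iH(X_i|U_i,\hat A_i).
$$
Let $F_i=\mathbf 1\{X_i\ne\hat X_i\}$. Both bounds together give
$$
\Lambda\le\min\Big\{4h^2\sum_iH(\hat X_i|U_i),\ H(\hat A^n)\Big\}+4h^2\sum_iH(F_i|U_i). \tag{12}
$$

We bound the three entropies in turn. The variable $U_i$ is independent of $(S_i,\hat A_i)$. For $x>0$, we have $\Pr[|\gamma_i|\ge x]\le\sum_j\epsilon_j\mathbf 1\{u_j\ge x\}$. Using $H_2(p)\le2\sqrt{\min\{p,1-p\}}$ and (10),
$$
H(\hat X_i|U_i)=\int_0^1H_2\big(\Pr[\hat A_i\ge u]\big)\,du\le4q\sum_j\sqrt{\epsilon_j}\,u_j=O(q/B).
$$

The samples determine $\hat A^n$, and each sample of $\sigma_j$ has entropy at most $3\sqrt{\epsilon_j}$. Thus
$$
\limsup_n\frac{H(\hat A^n)}n\le3\sum_j\frac{\sqrt{\epsilon_j}}{T_j}=O(q/B^2).
$$

Finally, set $a_0=3q/2$. If $U_i\le a_0$, then $F_i=1$ requires $S_i=0$ or $S_i>b$. If $a_{l-1}<U_i\le a_l$, then $F_i=1$ requires $S_i\ge b+l$, whose time-averaged probability is at most $2p_l\le1$. By concavity of $\omega$ and (11),
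$$
\frac1n\sum_iH(F_i|U_i)\le a_0\,\omega(p_0)+2\sum_la_l\,\omega(p_l)=O(q/B^2).
$$
Substitute these bounds in (12). Since $h^2/B^2\le\min\{h^2/B,1/B^2\}$, the theorem follows from Lemma 2. ∎

Combining Theorems 3 and 4 gives the main result.

**Theorem 5.** *There are absolute constants $\kappa,K>0$ such that every noisy BEHC with $q\le1/3$ and $B\ge2k(q)$ satisfies*
$$
\kappa\,q\min\Big\{\frac{h^2}B,\frac1{B^2}\Big\}\ \le\ C_\infty-C_B^+\ \le\ C_\infty-C_B\ \le\ K\,q\min\Big\{\frac{h^2}B,\frac1{B^2}\Big\}.
$$

Feedback can increase the capacity of energy harvesting channels [14]. Theorem 5 shows that, even combined with knowledge of all future arrivals, it reduces the loss here by at most a constant factor. In contrast, by Theorem 4, giving the arrivals to the decoder reduces the loss by a factor of order at least $\min\{B,1/h^2\}$.

Some condition linking $B$ and $q$ is needed for the last inequality. For a noiseless link with $B=1$, the genie bound of [1] forces a loss of order at least $q\log\log(1/q)$ as $q\to0$.

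## VI. Extension to Arbitrary Memoryless Channels

We return to the general model of Section II. The instruction is now $U_i=(\tilde X_i,V_i)$, where $\tilde X_i$ is an intended symbol and $V_i$ is independent and uniform on $(0,1]$. A rule depending on $(V_i,S_i)$ decides whether to send $\tilde X_i$ or $0$. The $U_i$ are i.i.d., so $I(U^n;Y^n)\ge\sum_iI(U_i;Y_i)$. The following lemma bounds each term.

**Lemma 4.** *Restrict the channel to a set of inputs containing $0$. Let $C'$ be the resulting capacity–cost function at $\mu$, and let $\tilde X$ achieve it. Suppose that, given $(\tilde X,V)$, the symbol $\tilde X$ is replaced by $0$ with probability $\epsilon(V)$, where $V$ is independent of $\tilde X$. Then*
$$
I(\tilde X,V;Y)\ge C'\,\mathbb E\big[1-\epsilon(V)-8H_2(\epsilon(V))\big].
$$

*Proof:* If $X$ is the symbol actually sent, then $I(\tilde X,V;Y)=I(X;Y)-I(X;Y|\tilde X,V)$. By concavity, the first term is at least $C'\,\mathbb E[1-\epsilon(V)]$. By (3), the second is at most $4\,\mathbb E[h^2(W_{\tilde X},W_0)]\,\mathbb E[H_2(\epsilon(V))]$.

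The equal mixture of $\tilde X$ and $0$ meets the cost constraint. If $Q$ is its output law, then
$$
C'\ge\tfrac12\mathbb E[D(W_{\tilde X}\|Q)]+\tfrac12D(W_0\|Q)\ge\tfrac12\mathbb E[h^2(W_{\tilde X},W_0)],
$$
by the triangle inequality for $h$. This proves the lemma. ∎

### A. Large Batteries

**Theorem 6.** *Let $\nu=c_{\max}+\mathbb E[E_i^2]/\mu$. For every channel, cost function and arrival law,*
$$
C_B\ge\Big(1-\frac{272\,\nu}B\Big)C(\mu).
$$
*The order $\nu/B$ cannot be improved uniformly over channels.*

*Proof:* Let $\tilde X_i$ achieve $C(\mu)$. Put $a=2\nu$, $\tilde S_i=S_i+a$ and $\tilde B=B+a$. Send $\tilde X_i$ if and only if $V_i\tilde S_i\ge2a$. This condition implies $S_i\ge a$, so the rule is feasible.

Given $S_i$, the symbol is withheld with probability at least $a/\tilde S_i$. The increment $\Delta_i=E_i-c(X_i)$ therefore satisfies
$$
\mathbb E[\Delta_i|S_i]\ge\frac{\mu a}{\tilde S_i},\qquad\mathbb E[\Delta_i^2|S_i]\le\mu\nu=\frac{\mu a}2,\qquad\Delta_i\ge-\frac{\tilde S_i}2.
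$$
The function $\Phi(x)=x/\tilde B-\log x$ has its minimum at $\tilde B$, so overflow does not increase it. Using $-\log(1+z)\le-z+z^2$ for $z\ge-1/2$,
$$
\mathbb E[\Phi(\tilde S_{i+1})-\Phi(\tilde S_i)\mid S_i]\le\mu a\Big(\frac1{\tilde B\tilde S_i}-\frac1{2\tilde S_i^2}\Big).
$$
Sum over $i$ and apply Cauchy–Schwarz. Since $\Phi$ is bounded on $[a,\tilde B]$, we obtain
$$
\limsup_n\frac1n\sum_i\mathbb E[\tilde S_i^{-2}]\le\frac4{\tilde B^2}.
$$
Hence the numbers $\eta_i=2a\,(\mathbb E[\tilde S_i^{-2}])^{1/2}$ have limiting average at most $4a/\tilde B\le8\nu/B$.

Given $V_i=v$, Markov's inequality bounds the withholding probability by $\epsilon_i(v)\le\min\{1,\eta_i^2/v^2\}$. Integrating over $v$, and using $H_2\le\omega$, gives
$$
\mathbb E[\epsilon_i(V_i)]\le2\eta_i,\qquad\mathbb E[H_2(\epsilon_i(V_i))]\le4\eta_i.
$$
By Lemma 4, $I(U_i;Y_i)\ge(1-34\eta_i)C(\mu)$. Lemma 2 then proves the bound.

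For optimality, take a noisy BEHC with $q=1/3$ and $h^2\le1/B$, so that $\nu=2$. By (3), $C(\mu)\le4h^2$. Theorem 3 gives $C_B\le(1-\kappa/(12B))\,C(\mu)$. ∎

### B. Batteries of Any Size

**Theorem 7.** *There is an absolute constant $\kappa_0>0$ such that $C_B\ge\kappa_0\,C(\mu)$ for every channel, cost function, arrival law and $B\ge c_{\max}$.*

*Proof:* Form two input sets,
$$
\mathcal X_1=\{x:c(x)\le B/2\},\qquad\mathcal X_2=\{0\}\cup\{x:c(x)>B/2\}.
$$
Let $C^{(1)}$ and $C^{(2)}$ be their capacity–cost functions at $\mu$. We show that a fixed fraction of each is achievable, and then compare their sum with $C(\mu)$.

For the set $\mathcal X_j$, let $\tilde X_i$ achieve $C^{(j)}$. Send it if and only if $V_i\le\alpha=1/400$ and $S_i\ge jB/2$. The mean energy spent per slot is at most $\alpha\mu$. Let $\bar\epsilon$ be the time average of $\Pr[S_i<jB/2]$.

If $j=1$, a slot with $S_i<B/2$ stores at least $E_i/2$. The total energy stored is at most the total spent plus $B$. Hence $\bar\epsilon\le2\alpha+o(1)$.

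If $j=2$, nothing is spent during a run of slots with $S_i<B$, so the arrivals in such a run total at most $2B$. Every run but the first follows a symbol of cost above $B/2$. These symbols occur at mean rate at most $2\alpha\mu/B$. Since $E_i$ is independent of $S_i$, we obtain $\bar\epsilon\le4\alpha+o(1)$.

In both cases, Lemmas 2 and 4 and the concavity of $H_2$ give
$$
C_B\ge\alpha\,C^{(j)}\big(0.99-8H_2(0.01)\big)\ge C^{(j)}/800. \tag{13}
$$

By capacity–cost duality [15, Ch. 8], there are an output law $Q_j$ and a number $\lambda_j\ge0$ such that
$$
D(W_x\|Q_j)\le C^{(j)}+\lambda_j(c(x)-\mu)\qquad\text{for all }x\in\mathcal X_j.
$$
Setting $x=0$ shows that $\lambda_j\mu\le C^{(j)}$. Consequently,
$$
D(W_x\|Q_j)\le C^{(j)}\Big(1+\frac{c(x)}\mu\Big),\qquad\big\|\sqrt{Q_1}-\sqrt{Q_2}\big\|^2\le2\big(C^{(1)}+C^{(2)}\big), \tag{14}
$$
where the second bound uses the triangle inequality through $W_0$.

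For nonnegative numbers, write $\delta(w,r)=w\log(w/r)-w+r$. If $r\ge t/2$, then
$$
\delta(w,r)\le32\big[\delta(w,t)+(\sqrt t-\sqrt r)^2\big]. \tag{15}
$$
For $w\le9r$, this follows from $\delta(w,r)\le(w-r)^2/r\le16(\sqrt w-\sqrt r)^2$ and $(\sqrt w-\sqrt t)^2\le\delta(w,t)$. For $w>9r$, we have $\delta(w,t)\ge w/2$, and so
$$
\delta(w,r)\le\delta(w,t/2)\le\delta(w,t)+w\log2\le3\delta(w,t).
$$

Let $Q=(Q_1+Q_2)/2$. For $x\in\mathcal X_j$, apply (15) with $w=W_x(y)$, $t=Q_j(y)$ and $r=Q(y)$, and sum over $y$. With (14), this gives
$$
D(W_x\|Q)\le32\big(C^{(1)}+C^{(2)}\big)\Big(3+\frac{c(x)}\mu\Big)\qquad\text{for every input }x.
$$
Since $I(X;Y)\le\mathbb E[D(W_X\|Q)]$, we conclude that $C(\mu)\le128\,(C^{(1)}+C^{(2)})$. Together with (13), this proves the theorem. ∎

The constants in Theorems 6 and 7 do not depend on the alphabet sizes. Both lower bounds therefore extend to continuous alphabets with costs at most $c_{\max}$, by selecting finitely many inputs and quantizing the output. Theorem 7 also shows that feedback, noncausal energy information and decoder side information, even when combined, increase capacity by at most an absolute factor.

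## VII. Conclusion

We have determined the capacity loss of the noisy BEHC up to absolute constant factors, uniformly in the noise, for $q\le1/3$ and $B\ge2k(q)$. The loss decays as $1/B$ while the encoder's adjustments are hidden in the noise, and as $1/B^2$ once it is cheaper to let the decoder learn them. For arbitrary memoryless channels with i.i.d. arrivals, the smallest usable battery retains a constant fraction of the capacity–cost function. In the worst case, retaining a fraction $1-\epsilon$ requires a battery of order $\nu/\epsilon$, and this always suffices. We leave open the exact worst-case fraction for a unit-sized battery, which lies between $1/4$ and $0.2985$, and a two-sided law for $q>1/3$.
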